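\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\large\bfseries}{\thesection}{1em}{}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{pf}{\noindent\textit{Proof:} }{\hfill$\Box$\par\medskip}
\newcommand{\1}{\mathbf 1}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}

\title{\large\textbf{STRICT IRREDUCIBILITY OF STATIONARY PROCESSES\\ AND ERGODICITY OF SKEW PRODUCTS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

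\begin{abstract}
We characterize the stationary processes, with arbitrary measurable state space, over which every ergodic family of measure preserving transformations has an ergodic step skew product. This removes the Markov hypothesis from a theorem of Lummerzheim, Pogorzelski and Zimmermann. The criterion holds whenever the past and the future share no non-trivial event. It becomes a condition on return words for absolutely regular processes with countably many states, and a condition on the zeros of the spectral density for Gaussian processes with smooth density. We also drop the assumption of a common invariant measure, and find that the exact condition on a Markov chain is then scrambling. Two counterexamples complete the picture: unitary ergodicity does not imply metric ergodicity, which solves a problem of Glasner and Weiss, and $L\log L$ is optimal in the integrated random ergodic theorem.
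\end{abstract}

\section{Introduction}

Let $\xi=(\xi_n)_{n\ge0}$ be a stationary process with values in a measurable space $(E,\mathscr E)$. We realize it as the coordinate process on $(\Omega,\mathscr C,\nu)$, where $\Omega=E^{\mathbb N_0}$, and write $S$ for the shift and $m$ for the law of $\xi_0$. Let $(T_y)_{y\in E}$ be a jointly measurable family of measure preserving transformations of a probability space $(X,\mathscr A,\mu)$. The random compositions $T^n_\xi=T_{\xi_{n-1}}\circ\dots\circ T_{\xi_0}$ are encoded by the \emph{step skew product}
\[T(\omega,x)=(S\omega,T_{\omega_0}x),\]
which preserves $\nu\otimes\mu$. By Birkhoff's theorem the averages of $f\circ T_\xi^n$ converge for $f\in L^1(\mu)$, and to identify their limit one needs the $\sigma$-algebra $\Sigma_T$ of $T$-invariant sets. Let $\Sigma$ consist of the sets $A\in\mathscr A$ with $\mu(A\Delta T_y^{-1}A)=0$ for $m$-almost all $y$, and call the family \emph{ergodic} if $\Sigma$ is trivial. For which processes does ergodicity of the family force ergodicity of $T$?

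Kakutani \cite{Kak51} and Ryll-Nardzewski \cite{Ryll55} proved this implication for i.i.d.\ processes, and Bufetov \cite{Buf01} proved it for strictly irreducible Markov chains with finitely many states. Lummerzheim, Pogorzelski and Zimmermann \cite[Theorem 4.3]{LPZ22} defined strict irreducibility for general Markov kernels and showed that, among Markov chains, it is necessary and sufficient. For finite chains on the boundary of a free group, subject to a symmetry assumption, Tserunyan and Zomback \cite{TZ26} showed that it remains necessary when the families are restricted to actions of that group. Extensions by finite groups over higher order Markov measures and over minimal subshifts are studied in \cite{BGNPP24}.

Our main result, Theorem \ref{main}, answers the question for all stationary processes. The deterministic sets of \cite{LPZ22} are replaced by deterministic functions with values in a Hilbert space, cf.\ Definition \ref{def}. These generate the smallest $\sigma$-algebra $\mathscr K$ for which $\Sigma_T\subseteq\mathscr K\otimes\mathscr A$ always holds, and the implication is valid exactly when $\mathscr K$ is trivial. For countable $E$ we give an equivalent condition on the finite dimensional distributions of $\xi$. We show that $\mathscr K$ lies in the intersection of the past and the future, and we make the criterion explicit for two large classes of processes in Theorem \ref{return} and Proposition \ref{gauss}. Three simpler candidates for a general criterion are shown to be wrong. One of the counterexamples solves Problem 1.4 of Glasner and Weiss \cite{GW16}, which is listed as open in \cite{TZ26}.

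The paper \cite{LPZ22} ends with two questions, and we answer both. The first is how far the assumption of a common invariant measure can be relaxed. Theorem \ref{scrambling} gives a sufficient condition on a stationary process for arbitrary maps and stationary measures. For Markov chains it is also necessary, and it is stronger than strict irreducibility. The second is whether the integrated random ergodic theorem holds pointwise in $L^1$. By Theorem \ref{LlogL} it fails in every Orlicz class whose defining function is $o(t\log t)$.

The passage between equivariant Hilbert space valued maps and invariant sets, by way of Gaussian spaces, is due to Glasner and Weiss \cite{GW16}, who built on \cite{ALW79}. For Bernoulli shifts the constancy of such maps is \cite[Theorem 6]{Kai03}. Other borrowed ideas are credited where they are used.

\medskip

Section \ref{S2} collects preliminaries. Section \ref{S3} introduces strict irreducibility for stationary processes, and Section \ref{S4} proves the main theorem. Explicit criteria follow in Section \ref{S5} and counterexamples in Section \ref{S6}. Section \ref{S7} treats families without a common invariant measure, and Section \ref{S8} treats random ergodic theorems.

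\section{Preliminaries}\label{S2}

Sets, functions and $\sigma$-algebras are compared modulo null sets. We put $\mathscr C_n=\sigma(\xi_0,\dots,\xi_{n-1})$. If $E$ is standard Borel, then $\xi$ extends to a stationary process indexed by $\ZZ$, and we call $(\xi_n)_{n<0}$ its \emph{past} and $(\xi_n)_{n\ge0}$ its \emph{future}. Hilbert spaces are real unless stated otherwise, and $L^2(\nu;H)$ is the Bochner space. Each of its elements takes almost all its values in a separable subspace.

A family $(U_y)_{y\in E}$ of linear isometries of $H$ is \emph{measurable} if $y\mapsto U_yh$ is strongly measurable for every $h$. In this case
\[Wv:=U_{\xi_0}(v\circ S)\]
defines an isometry of $L^2(\nu;H)$. If $\xi_k$ is measurable with respect to a $\sigma$-algebra $\mathscr G$, then
\begin{equation}\label{pull}
\EE[U_{\xi_k}v\,|\,\mathscr G]=U_{\xi_k}\EE[v\,|\,\mathscr G].
\end{equation}
This is clear for $v=\1_Ch$ and extends by linearity and continuity. The basic example is $H=L^2(\mu)$ with $U_yf=f\circ T_y$. Under the identification $L^2(\nu\otimes\mu)=L^2(\nu;L^2(\mu))$, the operator $W$ is then the Koopman operator of $T$.

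Now let $H$ be separable and the $U_y$ orthogonal. The group $O(H)$ is Polish in the strong topology. We denote by $G_U$ the closed subgroup generated by the support of the law of $y\mapsto U_y$. It is the smallest closed subgroup that contains $U_y$ for $m$-almost all $y$.

\begin{lemma}\label{gaussian}
For such a family there are a standard probability space $(X,\mu)$, a linear isometry $\ell\colon H\to L^2(\mu)$ and a measurable family $(T_y)$ of measure preserving transformations, invertible modulo null sets, with $\ell(h)\circ T_y=\ell(U_yh)$. If $G_U$ has no non-zero finite dimensional invariant subspace, then $(T_y)$ is ergodic.
\end{lemma}

\begin{pf}
Let $(e_i)_{i\in I}$ be an orthonormal basis, and let $\mu$ be the standard Gaussian measure on $X=\mathbb R^I$. Put $\ell(h)(x)=\sum_i\langle h,e_i\rangle x_i$ where the series converges, and $0$ elsewhere. This function is jointly measurable, and for each $h$ the series converges almost everywhere. Set $(T_yx)_i=\ell(U_ye_i)(x)$. These coordinates are independent standard Gaussians, so $T_y$ preserves $\mu$, and $\ell(h)\circ T_y=\ell(U_yh)$. The same construction for $U_y^{-1}$ gives the inverse.

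On the $n$-th Wiener chaos, which is the symmetric part of $H^{\otimes n}$, the map $T_y$ acts as $U_y^{\otimes n}$, see \cite[Chapter 4]{Jan97}. A non-trivial set in $\Sigma$ therefore yields a non-zero $G_U$-fixed vector in $H^{\otimes n}$ for some $n\ge1$. View it as a Hilbert--Schmidt operator $B\colon H^{\otimes(n-1)}\to H$. Then $BB^*\ne0$ is compact and commutes with $G_U$, so one of its eigenspaces is finite dimensional and invariant.
\end{pf}

We call a family obtained in this way \emph{Gaussian}.

\section{Strict irreducibility of stationary processes}\label{S3}

Let $\pi$ be a Markov kernel with invariant measure $m$. In \cite{LPZ22} a set $B\in\mathscr E$ is called deterministic if $\pi(y,B)\in\{0,1\}$ for $m$-almost all $y$, and $\pi$ is called strictly irreducible if all deterministic sets are trivial. Such a set records one bit, which the current symbol updates without any further randomness. Over a general process we must allow the record to be a vector, updated by an isometry. This can be expressed in terms of the process alone.

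\begin{definition}\label{def}
A function $v\in L^2(\nu;H)$ is \emph{deterministic} if for every bounded measurable $g\colon\Omega\to\mathbb R$ we have almost surely
\[\big\|\EE[g\,v\,|\,\xi_0]\big\|=\big\|\EE[g\,(v\circ S)\,|\,\xi_0]\big\|.\]
We denote by $\mathscr K$ the $\sigma$-algebra generated by all deterministic functions. The process $\xi$ is \emph{strictly irreducible} if $\mathscr K$ is trivial, that is, if every deterministic function is constant.
\end{definition}

For countable $E$ the condition says that $\langle v(\omega),v(\omega')\rangle=\langle v(S\omega),v(S\omega')\rangle$ for almost all pairs with $\omega_0=\omega'_0$.

\begin{lemma}\label{realize}
If $v=U_{\xi_0}(v\circ S)$ for a measurable family of isometries, then $v$ is deterministic. Conversely, let $v$ be deterministic with values in a separable space $H=H\oplus0$. Then $v=U_{\xi_0}(v\circ S)$ for a measurable family of orthogonal operators on $H\oplus H$.
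\end{lemma}

\begin{pf}
The first claim follows from \eqref{pull}. For the second put $w=v\circ S$ and choose a countable algebra $\{C_j\}$ generating $\sigma(v,w)$. Write
\[a_j(\xi_0)=\EE[\1_{C_j}w\,|\,\xi_0],\qquad b_j(\xi_0)=\EE[\1_{C_j}v\,|\,\xi_0].\]
By polarization the sequences $(a_j(y))_j$ and $(b_j(y))_j$ have the same Gram matrix for almost all $y$. For such $y$ let $V_y$ be the partial isometry which maps $a_j(y)$ to $b_j(y)$ and vanishes on the orthogonal complement of the $a_j(y)$. For other $y$ put $V_y=0$. The Gram--Schmidt procedure shows that $V_y$ and $V_y^*$ are measurable in $y$.

We have $\EE[\1_{C_j}(v-V_{\xi_0}w)\,|\,\xi_0]=0$ for all $j$. The sets $C_j\cap\{\xi_0\in B\}$ form a $\pi$-system generating $\sigma(v,w,\xi_0)$, and $v-V_{\xi_0}w$ is measurable for this $\sigma$-algebra. Hence $v=V_{\xi_0}w$. Since $\EE\|v\|^2=\EE\|w\|^2$, the vector $w$ lies almost surely in the initial space of $V_{\xi_0}$. The Halmos dilation
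\[U_y=\begin{pmatrix}V_y&I-V_yV_y^*\\ I-V_y^*V_y&-V_y^*\end{pmatrix}\]
is orthogonal, and $U_{\xi_0}(w,0)=(v,0)$.
\end{pf}

For $f\in L^2(\nu)$ put $d_n(f)=\|f\circ S^n-\EE[f\circ S^n|\mathscr C_n]\|_2$, and call $f$ \emph{predictable} if $d_n(f)\to0$. Each $d_n$ is a seminorm with $d_n(|f|)\le d_n(f)\le\|f\|_2$. So the predictable functions form a closed sublattice containing the constants. Such a sublattice equals $L^2(\mathscr P)$ for a $\sigma$-algebra $\mathscr P\subseteq\mathscr C$, see \cite[Chapter 13]{EFHN15}. For standard Borel $E$ we have $d_n(f)=\|f-\EE[f|\xi_{-n},\dots,\xi_{-1}]\|_2$, so $\mathscr P$ is the intersection of the past and the future.

\begin{proposition}\label{predict}
\begin{enumerate}[(a)]
\item We have $\mathscr K\subseteq\mathscr P$. In particular $\xi$ is strictly irreducible if $\mathscr P$ is trivial.
\item Let $(\xi_n,z_n)_{n\ge0}$ be stationary, and let $(\xi_k)_{k\ge n}$ and $\mathscr C_n$ be conditionally independent given $z_n$, for every $n$. Then every predictable function is a function of $z_0$.
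\item If $\xi$ is a Markov chain, then both $\mathscr K$ and $\mathscr P$ consist of the events $\{\xi_0\in B\}$ with $B$ deterministic. Thus Definition \ref{def} extends the definition of \cite{LPZ22}.
\end{enumerate}
\end{proposition}

\begin{pf}
(a) Let $v$ be deterministic. Lemma \ref{realize} gives $v=U_{\xi_0}\cdots U_{\xi_{n-1}}(v\circ S^n)$, so by \eqref{pull}
\[\big\|v\circ S^n-\EE[v\circ S^n|\mathscr C_n]\big\|_2=\big\|v-\EE[v|\mathscr C_n]\big\|_2.\]
The right side tends to $0$ by martingale convergence. Hence every coordinate of $v$ is predictable.

(b) We have $d_n(f)\ge\|f\circ S^n-\EE[f\circ S^n|\mathscr C_n,z_n]\|_2=\|f-\EE[f|z_0]\|_2$.

(c) By (b) with $z_n=\xi_n$, every set in $\mathscr P$ has the form $\{\xi_0\in B\}$. For such a set, $d_n(\1_B(\xi_0))=\|\1_B(\xi_1)-\pi(\xi_0,B)\|_2$ for all $n\ge1$. This vanishes exactly when $B$ is deterministic. In that case put $v=(\1_B(\xi_0),\1_{B^c}(\xi_0))$. Both $v$ and $v\circ S$ are $\xi_0$-measurable unit vectors, so both sides in Definition \ref{def} equal $|\EE[g|\xi_0]|$. Hence $\{\xi_0\in B\}\in\mathscr K$.
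\end{pf}

For instance, $\mathscr P$ is trivial if the maximal correlation between past and future is less than $1$, or if their joint law dominates the product of its marginals.

\section{Ergodicity of step skew products}\label{S4}

We first locate the invariant sets over an arbitrary stationary process.

\begin{theorem}\label{structure}
For every measurable family of measure preserving transformations we have $\Sigma_T\subseteq\mathscr K\otimes\mathscr A$. No $\sigma$-algebra smaller than $\mathscr K$ has this property.
\end{theorem}

\begin{pf}
A $T$-invariant function in $L^2(\nu\otimes\mu)$ is a fixed vector of $W$. It is deterministic by Lemma \ref{realize}, so it belongs to $L^2(\mathscr K;L^2(\mu))=L^2(\mathscr K\otimes\mathscr A)$. Conversely, let $v$ be deterministic. Lemmas \ref{realize} and \ref{gaussian} give a Gaussian family for which $\varphi(\omega,\cdot)=\ell(v(\omega))$ is $T$-invariant. If $\varphi$ is $\mathscr K'\otimes\mathscr A$-measurable, then $v$ is $\mathscr K'$-measurable.
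\end{pf}

If $E$ is countable and $w$ is a finite word, let $[w]$ be its cylinder and $g_w=\1_{[w]}-\nu[w]$. Put
\[\rho_N(w)=\sup\Big\|\frac1N\sum_{n=0}^{N-1}(g_w\circ S^n)\,U_{\xi_0}\cdots U_{\xi_{n-1}}h\Big\|_{L^2(\nu;\mathbb R^d)},\]
where the supremum runs over all $d$, all families $(U_y)$ of orthogonal $d\times d$ matrices and all unit vectors $h$. This number depends only on the law of the first $N+|w|$ symbols.

\begin{theorem}\label{main}
Let $\xi$ be a stationary process with arbitrary measurable state space $E$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\xi$ is strictly irreducible.
\item For every measurable family of measure preserving transformations we have $\Sigma_T=\{\Omega\times A\colon A\in\Sigma\}$.
\item Every ergodic measurable family of measure preserving transformations has an ergodic step skew product.
\item Statement (iii) holds for Gaussian families and for families of translations of compact Lie groups.
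\end{enumerate}
If $E$ is countable, they are also equivalent to:
\begin{enumerate}[(i)]\setcounter{enumi}{4}
\item $\rho_N(w)\to0$ as $N\to\infty$, for every word $w$.
\end{enumerate}
\end{theorem}

Taking for $X$ a point shows that these conditions imply ergodicity of $S$. So, by Proposition \ref{predict}(c), the theorem contains the characterization of \cite{LPZ22}.

\medskip

\begin{pf}
$(i)\Rightarrow(ii)$: By Theorem \ref{structure} every invariant set has the form $\Omega\times A$. By Fubini's theorem such a set is invariant exactly when $A\in\Sigma$. The implications $(ii)\Rightarrow(iii)\Rightarrow(iv)$ are clear.

$(iv)\Rightarrow(i)$: Let $v$ be deterministic. By Lemma \ref{realize} we have $v=U_{\xi_0}(v\circ S)$ with orthogonal $U_y$ on a separable space $H$. After a change on a null set, $U_y\in G_U$ for all $y$. Decompose $H=H_0\oplus\bigoplus_{j\ge1}H_j$ into $G_U$-invariant subspaces, where $H_j$ is finite dimensional for $j\ge1$ and $H_0$ has no non-zero finite dimensional invariant subspace. Each component $v_j$ of $v$ satisfies the same equation as $v$.

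The Gaussian family of $H_0$ is ergodic by Lemma \ref{gaussian}, and $\ell(v_0)$ is invariant under its skew product. So $v_0$ is constant. For $j\ge1$ let $X$ be the closure of the image of $G_U$ in $O(H_j)$, with Haar measure, and put $T_yx=U_y^{-1}x$. A set in $\Sigma$ is invariant under a dense subgroup of $X$, so this family is ergodic. The function $(\omega,x)\mapsto x^{-1}v_j(\omega)$ is $T$-invariant and hence constant. Fixing a typical $x$, we see that $v_j$ is constant.

For the rest of the proof let $E$ be countable, let $\FF$ be the free group on $E$, and fix $w$. Let $\mathcal Q$ be the set of real positive definite functions $\phi$ on $\FF$ with $\phi(e)=1$. It is compact and metrizable for pointwise convergence. Its elements are the functions $\phi(\gamma)=\langle U_\gamma h,h\rangle$, where $U$ is an orthogonal representation and $\|h\|=1$. Put $a_N(\phi)=\|\frac1N\sum_{n<N}W^n(g_wh)\|_2$. With $\gamma_n=\xi_0\cdots\xi_{n-1}\in\FF$ we have
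\[a_N(\phi)^2=\frac1{N^2}\sum_{k,n<N}\EE\big[(g_w\circ S^k)(g_w\circ S^n)\,\phi(\gamma_k^{-1}\gamma_n)\big].\]
So $a_N$ is well defined, and it is continuous by dominated convergence.

The functions coming from finite dimensional representations are dense in $\mathcal Q$, by the following argument of Choi \cite{Cho80}. Let $\Lambda\subset\FF$ be finite and closed under taking suffixes of reduced words, and let $H'$ be the span of the vectors $U_\gamma h$, $\gamma\in\Lambda$. Extend the restriction of $U_y$ to $H'\cap U_y^{-1}H'$ to an orthogonal operator $U'_y$ of $H'$. Induction on the length gives $U'_\gamma h=U_\gamma h$ for $\gamma\in\Lambda$. It follows that $\rho_N(w)=\max_{\mathcal Q}a_N$.

$(i)\Rightarrow(v)$: All fixed vectors of $W$ are constant and hence orthogonal to $g_wh$. So $a_N(\phi)\to0$ for each $\phi$, by the mean ergodic theorem. Since $W$ is an isometry, the sequence $Na_N(\phi)$ is subadditive. In particular $a_{2^k}$ decreases in $k$, and Dini's theorem gives $\rho_{2^k}(w)\to0$. The sequence $N\rho_N(w)$ is subadditive too, so $\rho_N(w)\to\inf_N\rho_N(w)=0$.

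$(v)\Rightarrow(i)$: Let $v=Wv$ with orthogonal $U_y$, and let $\|h\|=1$. Then $\langle v,g_wh\rangle=\langle v,W^n(g_wh)\rangle$ for all $n$, so $|\langle\EE[g_wv],h\rangle|\le\|v\|_2\,\rho_N(w)\to0$. Hence $\EE[\1_{[w]}v]=\nu[w]\,\EE v$ for all $w$, and $v$ is constant.
\end{pf}

\section{Return words and spectral densities}\label{S5}

Let $E$ be countable with $m(y)>0$ for all $y$. For a word $w=y_0\cdots y_{n-1}$ put $T_w=T_{y_{n-1}}\circ\dots\circ T_{y_0}$ and $U_w=U_{y_0}\cdots U_{y_{n-1}}$. The set of \emph{return words} of $C\in\mathscr C$ is
\[\mathcal R(C)=\{w\colon |w|\ge1,\ \nu(C\cap[w]\cap S^{-|w|}C)>0\}.\]
We consider the following hypothesis.
\begin{itemize}
\item[(R)] For some $n\ge0$, the joint law of $(\xi_k)_{k<0}$ and $(\xi_k)_{k\ge n}$ is not singular with respect to the product of its marginals.
\end{itemize}
It holds for all absolutely regular processes and for all functions of countable state Markov chains. Under (R), a single set of words decides ergodicity for every family. The condition in part (b) below is the analogue for processes of the chaining property of \cite{TZ26}.

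\begin{theorem}\label{return}
Let $\xi$ be ergodic with countable state space, and assume (R). Then $\mathscr K$ is purely atomic. Let $C$ be an atom.
\begin{enumerate}[(a)]
\item For every family of measure preserving transformations, restriction to $C\times X$ identifies the $T$-invariant functions in $L^2(\nu\otimes\mu)$ with the functions in $L^2(\mu)$ fixed by all $T_w$, $w\in\mathcal R(C)$. In particular $T$ is ergodic if and only if $(T_w)_{w\in\mathcal R(C)}$ is ergodic.
\item The process is strictly irreducible if and only if $\mathcal R(C')$ generates $\FF$ for every set $C'$ of positive measure.
\end{enumerate}
\end{theorem}

\begin{pf}
Since $L^2(\nu)$ is separable, countably many deterministic functions generate $\mathscr K$. Their weighted direct sum $v$ is deterministic and generates $\mathscr K$. Write $v=U_{\xi_0}(v\circ S)$. By Proposition \ref{predict}, $v$ is a function of the past, while $v\circ S^n$ is a function of $(\xi_k)_{k\ge n}$. The pair $(v,v\circ S^n)$ lies in the countable union of the graphs $\{(U_wh,h)\colon h\in H\}$, $w\in E^n$. If the law of $v$ had no atoms, this union would be null for the product of the marginals, contradicting (R). So the set $\Omega_a$ on which the value of $v$ is an atom has positive measure. On $S^{-1}\Omega_a$ the function $v$ takes only countably many values, so $S^{-1}\Omega_a\subseteq\Omega_a$ up to a null set. By ergodicity $\nu(\Omega_a)=1$, and $\mathscr K$ is atomic.

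Let $\nu(C')>0$, let $(U_y)$ be any family of isometries, and let $h$ be fixed by $U_w$ for all $w\in\mathcal R(C')$. Put
\begin{equation}\label{extend}
v_h(\omega)=U_{\omega_0}\cdots U_{\omega_{k-1}}h\qquad\text{for any }k\ge0\text{ with }S^k\omega\in C'.
\end{equation}
Almost every orbit visits $C'$ infinitely often, and the word read between two visits almost surely belongs to $\mathcal R(C')$. So $v_h$ is well defined, and $Wv_h=v_h$. Conversely, a fixed vector of $W$ has a constant value $h$ on the atom $C$. This $h$ is fixed by $U_w$ for $w\in\mathcal R(C)$, and the fixed vector is given by \eqref{extend} with $C'=C$. This proves (a).

If $\mathcal R(C)$ generates $\FF$ and the $U_y$ are orthogonal, then $h$ is fixed by every $U_y$, so $v_h$ is constant. By Lemma \ref{realize}, $\xi$ is strictly irreducible. If instead some $\mathcal R(C')$ generates a proper subgroup $\Gamma$, let $\FF$ act on $\ell^2(\FF/\Gamma)$ and take $h=\delta_\Gamma$. Some $U_y$ moves $h$, so the deterministic function $v_h$ is not constant.
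\end{pf}

\begin{proposition}\label{gauss}
Let $\xi$ be a real centred stationary Gaussian process whose spectral density $s\not\equiv0$ is of class $C^2$ on the unit circle. Then $\xi$ is strictly irreducible if and only if $s$ has no zero.
\end{proposition}

\begin{pf}
Suppose $s>0$. Let $a$ and $b$ be linear combinations of past and of future coordinates, both of variance one. Comparison with a constant density gives $\EE(a-b)^2\ge2\min s/\max s$, so $\EE[ab]\le1-\min s/\max s$. For jointly Gaussian families, the maximal correlation of the generated $\sigma$-algebras equals that of the linear spans \cite{KR60}. Hence $\mathscr P$ is trivial, and Proposition \ref{predict} applies.

Suppose $s(\lambda)=0$. Then $s(z)=O(|z-\lambda|^2)$. Since $|1-r\bar\lambda z|\ge|z-\lambda|/2$ for $0<r<1$, dominated convergence shows that $\sum_{n\ge0}(r\bar\lambda)^n\xi_n$ converges in $L^2$ as $r\uparrow1$. The limit $\eta$ satisfies $\eta=\xi_0+\bar\lambda\,\eta\circ S$, so it is not constant. In the real $L^2$-space of the plane $\mathbb C$ put $v(\omega)(t)=\exp(-|t-\eta(\omega)|^2)$ and $U_yf(t)=f(\lambda(t-y))$. Then $v=U_{\xi_0}(v\circ S)$, and $v$ is not constant.
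\end{pf}

\section{Sharpness of the criterion}\label{S6}

For Markov chains, strict irreducibility is equivalent to triviality of $\mathscr P$. This equivalence fails already for functions of finite Markov chains.

\begin{example}
Let $\xi$ be the stationary concatenation of independent blocks, chosen uniformly from $aa$, $ab$, $ba$, $bbb$. Every occurrence of $abba$ has a block boundary in its middle, and this word occurs almost surely in the past and in the future. No block is a prefix or a suffix of another, so from a known boundary one can parse in either direction. Hence the non-trivial event that a block starts at time $0$ belongs to $\mathscr P$.

Let $z_n$ be the part of the current block that lies before time $n$. By Proposition \ref{predict}, a deterministic function $v=U_{\xi_0}(v\circ S)$, with $U_a,U_b$ orthogonal, depends only on $z_0$. Its value at the empty word is fixed by $U_w$ for all four blocks $w$. The blocks generate the free group, because $bb=(ba)(aa)^{-1}(ab)$. So this value is fixed by $U_a$ and $U_b$, and $v$ is constant. Thus $\xi$ is strictly irreducible.
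\end{example}

Next we show that Hilbert spaces cannot be replaced by metric spaces. Following \cite{GW16}, a nonsingular action is \emph{unitarily ergodic} if every equivariant map to a separable Hilbert space with a unitary action is constant. It is \emph{metrically ergodic} if the same holds for isometric actions on separable metric spaces. Problem 1.4 of \cite{GW16} asks for an action with the first property but not the second. The recursion used below is a familiar way to exclude eigenvalues of rank one systems, and the metric is in the spirit of the group topologies without characters in \cite{AHK83}.

\begin{theorem}\label{GW}
There is a nonsingular $\ZZ$-action which is unitarily ergodic but not metrically ergodic.
\end{theorem}

\begin{pf}
Put $q_i=\lceil\sqrt i\,\rceil+2$, $n_1=1$ and $n_{i+1}=q_in_i+1$. For $n\in\ZZ$ let
\[|n|_*=\inf\Big\{\max_i|a_i|/q_i\colon n=\sum_{i\le l}a_in_i,\ l\ge1,\ a_i\in\ZZ\Big\}.\]
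This function is symmetric and subadditive. Suppose that $n=\sum_{i\le l}a_in_i$ with $a_l\ne0$ and $|a_i|\le q_i/3$ for all $i$. Then $\sum_{i<l}|a_i|n_i\le\frac13\sum_{i\le l}n_i\le n_l/2$, so $n_l\le2|n|$. This bounds $l$ in terms of $n$, and therefore $|n|_*>0$ for $n\ne0$.

Let $Z$ be the completion of $\ZZ$ for this metric. It is a separable abelian group, and $Rz=z+1$ is an isometry without fixed points. Let $\epsilon_1,\epsilon_2,\dots$ be independent and uniform on $\{0,1\}$. Since $|\sum_{j\le i\le l}\epsilon_in_i|_*\le1/q_j$, the series $\sum_i\epsilon_in_i$ converges in $Z$. Let $\zeta_0$ be its law and put $\zeta=\frac13\sum_{k\in\ZZ}2^{-|k|}R^k_*\zeta_0$. Then $R$ is nonsingular on $(Z,\zeta)$. The identity map of $Z$ is equivariant and not almost everywhere constant, so the action is not metrically ergodic.

For $|t|=1$ the recursion gives $|1-t|\le|1-t^{n_{i+1}}|+q_i|1-t^{n_i}|$. If $t\ne1$ and $t^{n_i}\to1$, then eventually $|1-t^{n_i}|\ge|1-t|/(2q_i)$. Since $\sum q_i^{-2}=\infty$, we conclude in all cases that
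\begin{equation}\label{diverge}
\sum_i|1-t^{n_i}|^2=\infty\qquad(t\ne1).
\end{equation}

Now let $u\circ R=Uu$ almost everywhere, with $U$ unitary on a complex Hilbert space. Replacing $u$ by $u/(1+\|u\|)$, we may assume that $u$ is bounded. Put $V_l=u(\sum_{i>l}\epsilon_in_i)$ and $V=V_0$. Then $V=U^{\epsilon_1n_1+\dots+\epsilon_ln_l}V_l$ almost surely. So the expectation $\sigma$ of the spectral measure of $V_l$ does not depend on $l$. For $j<l$, independence and Jensen's inequality give
\[\big\|\EE[V|\epsilon_1,\dots,\epsilon_j]\big\|^2=\Big\|\prod_{j<i\le l}\frac{I+U^{n_i}}2\,\EE V_l\Big\|^2\le\int\prod_{j<i\le l}\Big(1-\frac{|1-t^{n_i}|^2}4\Big)\,d\sigma(t).\]
By \eqref{diverge} the right side tends to $\sigma(\{1\})$ as $l\to\infty$. Letting $j\to\infty$ gives $\EE\|V\|^2\le\sigma(\{1\})$. The left side is the total mass of $\sigma$, so $UV=V$ almost surely. Then $V=V_l$ for all $l$, and $V$ is constant by Kolmogorov's zero-one law. Hence $u$ is constant $\zeta$-almost everywhere.
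\end{pf}

The next lemma transfers such examples to stationary processes.

\begin{lemma}\label{walk}
Let $R$ be an ergodic nonsingular automorphism of a standard probability space $(Z,\zeta)$. There are an ergodic stationary process with states $\{-1,0,1\}$ and a map $z\colon\Omega\to Z$, whose law is equivalent to $\zeta$, such that $z\circ S=R^{\xi_0}z$. Every deterministic function of this process has the form $u\circ z$, where $u=U(u\circ R)$ almost everywhere for an orthogonal operator $U$.
\end{lemma}

\begin{pf}
Fix a Borel injection $r\colon Z\to(1,2)$. Let the law of $(z_0,\xi_0)$ be proportional to
\[\zeta\otimes\delta_1+R_*\zeta\otimes\delta_{-1}+\big(r\cdot(\zeta+R_*\zeta)\big)\otimes\delta_0.\]
Then $z_1=R^{\xi_0}z_0$ has the same law as $z_0$. Drawing each $\xi_n$ from the same conditional law given $z_n$ defines a stationary Markov chain. At almost every point all three steps have positive probability, and the step $0$ has probability $r/(1+r)$. By Proposition \ref{predict}, applied to $(z_n,\xi_n)$, an invariant event has the form $\{z_0\in B\}$. The set $B$ is then $R$-invariant, so the chain is ergodic.

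We have $\EE\xi_0=0$. An integer valued walk with ergodic stationary centred increments is recurrent \cite{Atk76}, so $\xi_0+\dots+\xi_{n-1}=0$ infinitely often. Given $z_0$, the steps taken at these times are i.i.d.\ by the strong Markov property. The frequency of $0$ among them determines $r(z_0)$, and so $z_0$ is a function $z$ of $\xi$. By Proposition \ref{predict} a deterministic function has the form $u\circ z$. Lemma \ref{realize}, restricted to the event $\xi_0=1$, gives $u=U_1(u\circ R)$.
\end{pf}

Applied to Theorem \ref{GW}, the lemma gives a strictly irreducible process for which $z=R^{-\xi_0}(z\circ S)$ has a non-constant solution in a separable metric space, with $R$ an isometry. So the metric version of Definition \ref{def} is too strong.

Applied to an irrational rotation, it gives a process which is not strictly irreducible, since $e^{2\pi iz}$ is deterministic. A countably valued deterministic function of this process is constant, because the totally ergodic rotation permutes its level sets. By the last step in the proof of Theorem \ref{return}, which uses only ergodicity, every $\mathcal R(C')$ generates $\FF$. So without (R) the return word condition is too weak.

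\section{Skew products without a common invariant measure}\label{S7}

In this section $E$ and $X$ are standard Borel and $(T_y)$ is an arbitrary jointly Borel family of maps of $X$. Write $p$ for the past, $\omega$ for the future, and $\nu_p$ for the conditional law of $\omega$ given $p$. Consider a probability measure on $E^{\ZZ}\times X$ which is invariant under the skew product and projects to the law of $\xi$. We call it \emph{non-anticipating} if the $X$-coordinate $x_0$ is conditionally independent of $\omega$ given $p$; compare the Markov measures in \cite[Section 1.7]{Arn98}. Such measures arise from common invariant measures, from stationary measures in the i.i.d.\ case \cite{Kif86}, and from the stationary measures of Markovian random iterations \cite{Mat22}.

Let $\lambda$ be the law of $(\omega,x_0)$ and $\mu$ the law of $x_0$, and put $x_n=T^n_\omega x_0$. Then $T$ preserves $\lambda$. Now $\Sigma$ denotes the collection of Borel sets $A$ with $\1_A(x_1)=\1_A(x_0)$ almost surely. We ask when
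\begin{equation}\label{kak}
\Sigma_T=\{\Omega\times A\colon A\in\Sigma\}\quad\text{modulo }\lambda.
\end{equation}

\begin{definition}
The process $\xi$ is \emph{scrambling} if there is a conull Borel set of pasts such that, for any two of its elements $p,p'$, the measures $\nu_p$ and $\nu_{p'}$ are not mutually singular.
\end{definition}

\begin{theorem}\label{scrambling}
\begin{enumerate}[(a)]
\item If a stationary process is scrambling, then \eqref{kak} holds for every family and every non-anticipating measure.
\item For a Markov chain with kernel $\pi$ the converse is true. Both properties are equivalent to the existence of a conull set $E_0\subseteq E$ such that $\pi(y,\cdot)$ and $\pi(y',\cdot)$ are not mutually singular for any $y,y'\in E_0$.
\item For a strictly irreducible Markov chain, \eqref{kak} holds whenever the law of $(\xi_{-1},x_0)$ is equivalent to $m\otimes\mu$.
\end{enumerate}
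\end{theorem}

For finite $E$ the condition in (b) says that the transition matrix is scrambling in the sense of Hajnal \cite{Haj58}. The lazy random walk on a path with four vertices is strictly irreducible but not scrambling. The hypothesis of (c) holds if the law of $(\xi_0,x_0)$ is equivalent to $m\otimes\mu$ and $(T_y)_*\mu$ is equivalent to $\mu$ for almost all $y$.

\medskip

\begin{pf}
Let $D\subseteq\Omega\times X$ be an invariant Borel set with sections $D_x$, and put $h(p,x)=\nu_p(D_x)$. Let $p_n$ be the past as seen from time $n$. By non-anticipation, the law of $S^n\omega$ given $(p_n,x_0)$ is $\nu_{p_n}$. Since $x_n$ is a function of $(p_n,x_0)$,
\[\EE[\1_D(\omega,x_0)\,|\,p_n,x_0]=\EE[\1_D(S^n\omega,x_n)\,|\,p_n,x_0]=h(p_n,x_n).\]
By martingale convergence, $\|\1_D(S^n\omega,x_n)-h(p_n,x_n)\|_2\to0$. By stationarity this norm does not depend on $n$. Hence almost surely
\begin{equation}\label{harm}
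\1_D(\omega,x_0)=h(p,x_0).
\end{equation}

(a) Let $P_0$ be the conull set in the definition. For $c=0,1$ let $A_c$ be the set of $x$ with $h(p,x)=c$ for some $p\in P_0$. These sets are analytic. They are disjoint, since for $x\in A_0\cap A_1$ the set $D_x$ would separate two of the measures $\nu_p$. By Lusin's separation theorem there is a Borel set $A\supseteq A_1$ disjoint from $A_0$. By \eqref{harm} we have $D=\Omega\times A$ modulo $\lambda$, and invariance gives $A\in\Sigma$.

(c) Here $h(p,x)=h(\xi_{-1},x)$. By \eqref{harm} and the hypothesis, $h(y,x)\in\{0,1\}$ for $m\otimes\mu$-almost all $(y,x)$. So for $\mu$-almost all $x$ the set $D_x$ lies in $\mathscr P$, which is trivial by Proposition \ref{predict}(c). Thus $h(y,x)=\nu(D_x)$ for $m\otimes\mu$-almost all $(y,x)$. Using the hypothesis again, $\1_D=\nu(D_{x_0})$ almost surely.

(b) Write $\pi_y=\pi(y,\cdot)$. The measure $\nu_p$ is the law of the chain with initial distribution $\pi_{\xi_{-1}}$. So the existence of $E_0$ implies scrambling. It remains to construct a counterexample to \eqref{kak} when there is no such $E_0$.

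The martingale construction of densities gives a jointly Borel version $r(y,y',\cdot)$ of $d\pi_y/d(\pi_y+\pi_{y'})$. Hence $N=\{(y,y')\colon\pi_y\perp\pi_{y'}\}$ is Borel. For $(y,y')\in N$ we have $r=1$ almost surely under $\pi_y$, and $r=0$ almost surely under $\pi_{y'}$. We use the following consequence of Kellerer's duality theorem \cite{Kel84}, see also \cite[Section 2]{BGMS09}: a Borel subset of $E\times E$ which is null for every coupling of $m$ with itself is contained in $(N_0\times E)\cup(E\times N_0)$ for some $m$-null set $N_0$. As there is no $E_0$, some coupling $\theta$ has $\theta(N)>0$.

By disintegration there are Borel maps $\beta_1,\beta_2\colon E\times[0,1]\to E\times E$, each sending $m\otimes\mathrm{Leb}$ to $\theta$, such that the $i$-th coordinate of $\beta_i(y,u)$ is $y$. Put $Y=N\sqcup\{1,2\}$. Define $b_i\colon E\times[0,1]\to Y$ by $b_i=\beta_i$ where $\beta_i\in N$, and $b_i=i$ elsewhere. Define $c\colon E\times Y\to\{1,2\}$ by $c(z,i)=i$ and
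\[c(z,(y,y'))=1\ \text{ if }r(y,y',z)=1,\qquad c(z,(y,y'))=2\ \text{ otherwise}.\]
On $X=Y\times[0,1]^{\mathbb N_0}$ put
\[T_z(a,u_0,u_1,\dots)=\big(b_{c(z,a)}(z,u_0),u_1,u_2,\dots\big).\]

Let $(u_n)_{n\in\ZZ}$ be i.i.d.\ uniform on $[0,1]$ and let $\iota$ be uniform on $\{1,2\}$, these being independent of each other and of $\xi$. Put $a_n=b_\iota(\xi_{n-1},u_{n-1})$ and $x_n=(a_n,u_n,u_{n+1},\dots)$. If $a_n\in N$, then its $\iota$-th coordinate is $\xi_{n-1}$. Given $(\iota,\xi_{n-1},u_{n-1})$, the symbol $\xi_n$ has law $\pi_{\xi_{n-1}}$. Therefore $c(\xi_n,a_n)=\iota$ almost surely, and so $x_{n+1}=T_{\xi_n}x_n$. The law of $(\xi,x_0)$ is thus invariant, and it is non-anticipating by construction.

The event $\{c(\xi_0,a_0)=1\}=\{\iota=1\}$ is $T$-invariant. For both values of $\iota$, the law of $x_0$ restricted to $\{a_0\in N\}$ is $\theta|_N\otimes\mathrm{Leb}^{\mathbb N_0}$. So on this set of positive measure the event has conditional probability $1/2$ given $x_0$. It is therefore not of the form $\Omega\times A$.
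\end{pf}

If the chain is ergodic, the system just constructed is ergodic for each value of $\iota$, as a factor of the product of $\xi$ with a Bernoulli shift. So $\Sigma$ is trivial there, although $T$ is not ergodic.

\section{Random ergodic theorems}\label{S8}

We return to measure preserving families and put $M_nf(x)=\int f(T^n_\omega x)\,d\nu(\omega)$. The following statement carries the limit formulas of \cite[Section 5]{LPZ22} over to all stationary processes.

\begin{theorem}\label{random}
Let $\xi$ be stationary and $f\in L^1(\mu)$. The averages $\frac1N\sum_{n<N}f\circ T_\xi^n$ converge almost surely and in $L^1(\nu\otimes\mu)$ to a $\mathscr K\otimes\mathscr A$-measurable function $\bar f$. The averages $\frac1N\sum_{n<N}M_nf$ converge to $\int\bar f\,d\nu$ in $L^1(\mu)$, and almost everywhere if $f\in L\log L$. If $\xi$ is strictly irreducible, both limits equal $\EE[f|\Sigma]$.
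\end{theorem}

\begin{pf}
Birkhoff's theorem gives $\bar f=\EE[\1\otimes f|\Sigma_T]$, and Theorems \ref{structure} and \ref{main} describe $\Sigma_T$. Integration over $\omega$ gives the $L^1$-convergence of the second averages. For $f\in L\log L$ the maximal function of the first averages is integrable by Wiener's dominated ergodic theorem. So, as in \cite{LPZ22}, dominated convergence in $\omega$ applies for almost every $x$.
\end{pf}

In the setting of Theorem \ref{scrambling}(a) or (c), Birkhoff's theorem likewise gives the limit $\EE[f|\Sigma]$ along $\lambda$-almost every orbit.

For finite Markov chains the averages of $M_nf$ converge almost everywhere for all $f\in L^1$ \cite{Buf01}, and \cite{LPZ22} asks whether this persists for general state spaces. It fails already for countable ones. The underlying phenomenon, that conditioning can destroy almost sure convergence, goes back to Blackwell and Dubins \cite{BD63}.

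\begin{theorem}\label{LlogL}
Let $\Phi\colon[0,\infty)\to[0,\infty)$ be non-decreasing with $\Phi(0)=0$ and $\Phi(t)=o(t\log t)$ as $t\to\infty$. There are a stationary Markov chain with countably many states and positive transition probabilities, an ergodic family of invertible measure preserving transformations, and a function $f\ge0$ with $\int(f+\Phi(f))\,d\mu<\infty$, such that
\[\limsup_{N\to\infty}\frac1N\sum_{n<N}M_nf=\infty\quad\text{almost everywhere}.\]
\end{theorem}

\begin{pf}
Replacing $\Phi(t)$ by $\Phi(t)+t$, we may assume $\Phi(t)\ge t$. For $K\ge1$ let $X_K=\{o\}\cup(\{1,\dots,K\}\times\ZZ/2^K\ZZ)$, with the uniform measure. Given $j\in\ZZ/2^K\ZZ$, put $p_0=o$ and $p_n=(k,n+j)$ for $2^{k-1}\le n<2^k$ and $1\le k\le K$. Let $\tau_{K,j}$ be the permutation which sends $p_n$ to $p_{n-1}$, sends $p_0$ to $p_{2^K-1}$, and fixes all other points. A point $x=(k,a)$ lies on this cycle for $2^{k-1}$ values of $j$, and it then reaches $o$ in fewer than $2^k$ steps. Taking $N=2^k$, or $N=1$ if $x=o$, we see that every $x\in X_K$ admits $N\le2^K$ with
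\begin{equation}\label{hit}
\frac1N\sum_{n<N}2^{-K}\sum_j\1_{\{o\}}(\tau_{K,j}^nx)\ge2^{-K-1}.
\end{equation}
In particular these permutations act transitively on $X_K$.

Choose $K_1<K_2<\cdots$ with $\Phi(4^i2^{K_i})\le2^{-i}K_i2^{K_i}$, and let $X=\prod_iX_{K_i}$ carry the product measure. Let $E$ consist of the pairs $(i,j)$ with $i\ge1$ and $j\in\ZZ/2^{K_i}\ZZ$. Let $T_{(i,j)}$ act by $\tau_{K_i,j}$ on the $i$-th coordinate. By transitivity an invariant set is a tail event, so the family is ergodic. For $y=(i,j)$ put $m(y)=2^{-i-K_i}$ and $\delta_y=2^{-K_i-1}$, and define
\[\pi(y,z)=(1-\delta_y)\1_{\{y=z\}}+\delta_y\,\frac{\delta_zm(z)}{\sum_{z'}\delta_{z'}m(z')}.\]
This kernel is positive and reversible with respect to $m$. The first $2^{K_i}$ symbols all equal $y$ with probability at least $m(y)/2$.

Put $f_i=4^i2^{K_i}\1_{\{x_i=o\}}$ and $f=\sup_if_i$. Almost surely only finitely many $f_i$ are non-zero, so $\int\Phi(f)\,d\mu\le\sum_i\int\Phi(f_i)\,d\mu\le1$. By \eqref{hit}, for every $x$ and $i$ there is an $N$ with
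\[\frac1N\sum_{n<N}M_nf(x)\ge\frac12\cdot2^{-i}\cdot4^i2^{K_i}\cdot2^{-K_i-1}=2^{i-2}.\]
So the supremum over $N$ is infinite everywhere. Each $M_nf$ is integrable and hence finite almost everywhere, which gives the claim.
\end{pf}

\medskip

\noindent\textbf{Outlook.} Theorem \ref{main} is a characterization for all stationary processes, whereas we have proved the necessity of scrambling in Theorem \ref{scrambling} only for Markov chains. The construction uses the fact that the next symbol alone distinguishes two singular conditional laws, and we do not know the exact condition in general. We also do not know an explicit spectral form of strict irreducibility for Gaussian processes with arbitrary spectral measure.

\begin{thebibliography}{BGNPP24}
\small
\bibitem[AHK83]{AHK83} M. Ajtai, I. Havas, J. Koml\'os, Every group admits a bad topology, in: Studies in Pure Mathematics, Birkh\"auser, 1983.
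\bibitem[ALW79]{ALW79} J. Aaronson, M. Lin, B. Weiss, Mixing properties of Markov operators and ergodic transformations, and ergodicity of Cartesian products, Israel J. Math. 33 (1979).
\bibitem[Arn98]{Arn98} L. Arnold, Random Dynamical Systems, Springer, 1998.
\bibitem[Atk76]{Atk76} G. Atkinson, Recurrence of co-cycles and random walks, J. London Math. Soc. (2) 13 (1976).
\bibitem[BD63]{BD63} D. Blackwell, L. E. Dubins, A converse to the dominated convergence theorem, Illinois J. Math. 7 (1963).
\bibitem[BGMS09]{BGMS09} M. Beiglb\"ock, M. Goldstern, G. Maresch, W. Schachermayer, Optimal and better transport plans, J. Funct. Anal. 256 (2009).
\bibitem[BGNPP24]{BGNPP24} V. Berth\'e, H. Goulet-Ouellet, C.-F. Nyberg-Brodda, D. Perrin, K. Petersen, Density of group languages in shift spaces, arXiv:2403.17892.
\bibitem[Buf01]{Buf01} A. I. Bufetov, Markov averaging and ergodic theorems for several operators, Amer. Math. Soc. Transl. Ser. 2, 202 (2001).
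\bibitem[Cho80]{Cho80} M.-D. Choi, The full $C^*$-algebra of the free group on two generators, Pacific J. Math. 87 (1980).
\bibitem[EFHN15]{EFHN15} T. Eisner, B. Farkas, M. Haase, R. Nagel, Operator Theoretic Aspects of Ergodic Theory, Springer, 2015.
\bibitem[GW16]{GW16} E. Glasner, B. Weiss, Weak mixing properties for non-singular actions, Ergodic Theory Dynam. Systems 36 (2016).
\bibitem[Haj58]{Haj58} J. Hajnal, Weak ergodicity in non-homogeneous Markov chains, Proc. Cambridge Philos. Soc. 54 (1958).
\bibitem[Jan97]{Jan97} S. Janson, Gaussian Hilbert Spaces, Cambridge University Press, 1997.
\bibitem[Kai03]{Kai03} V. A. Kaimanovich, Double ergodicity of the Poisson boundary and applications to bounded cohomology, Geom. Funct. Anal. 13 (2003).
\bibitem[Kak51]{Kak51} S. Kakutani, Random ergodic theorems and Markoff processes with a stable distribution, Proc. Second Berkeley Symposium, 1951.
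\bibitem[Kel84]{Kel84} H. G. Kellerer, Duality theorems for marginal problems, Z. Wahrsch. Verw. Gebiete 67 (1984).
\bibitem[Kif86]{Kif86} Y. Kifer, Ergodic Theory of Random Transformations, Birkh\"auser, 1986.
\bibitem[KR60]{KR60} A. N. Kolmogorov, Yu. A. Rozanov, On strong mixing conditions for stationary Gaussian processes, Theory Probab. Appl. 5 (1960).
\bibitem[LPZ22]{LPZ22} P. Lummerzheim, F. Pogorzelski, E. Zimmermann, Strict irreducibility of Markov chains and ergodicity of skew products, arXiv preprint, 2022.
\bibitem[Mat22]{Mat22} E. Matias, Markovian random iterations of maps, arXiv:1905.09981.
\bibitem[Ryll55]{Ryll55} C. Ryll-Nardzewski, On the ergodic theorems (III): The random ergodic theorem, Studia Math. 14 (1955).
\bibitem[TZ26]{TZ26} A. Tserunyan, J. Zomback, Bounded chaining in measurable dynamics, arXiv:2609.18061.
\end{thebibliography}

\end{document}
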